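# Discrete time crystals of infinite lifetime in polynomially growing potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ising couplings that grow with distance have been proposed as a substitute for disorder in discrete time crystals (DTCs), on the basis of approximate arguments and simulations of short chains. We prove that polynomial growth can stabilise a DTC of infinite lifetime, in any dimension. We first give a condition on the couplings under which, at every finite temperature, heating stops at a finite distance from the origin. This holds for every bounded finite-range periodic perturbation that is analytic in time, whatever its strength, and for almost every value of one overall coupling. We then give explicit couplings that meet the condition, including chains with $J_j\propto|j|^\alpha(1+o(1))$ for every $\alpha>2$. For a cubic potential commensurate with the drive, we also prove permanent period doubling of the central spin at infinite temperature.

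*Introduction*.—A DTC is a periodically driven phase in which local observables oscillate forever at a multiple of the driving period [1,2]. Its existence hinges on the absence of heating. An interacting system normally absorbs energy from a drive until no order is left, and even very slow absorption has unlimited time to act.

Prethermal theory gives rigorous lifetimes that are exponentially long but finite [3–5]. The usual route to infinite times is many-body localization. This has been proved for static random chains under an assumption on level statistics, and unconditionally for heavy-tailed weak bonds [6,7]. It is expected to be unstable in more than one dimension [8].

Tilted potentials offer a route without disorder [9,10]. Bar Lev and Lazarides [11] proposed Ising chains with couplings $J_j=J_0+J_\gamma j^\alpha$, and gave perturbative and numerical evidence for a DTC at $\alpha=1$ and $3$. A later study of a related model describes the order as prethermal [12]. Existing theorems do not decide the matter. Stark localization is proved for a fixed number of particles [13], but a drive can create domain walls without limit. The stability theory of driven systems [14–16] relies on level spacings that grow with energy, but here the number of levels grows faster than any power of the energy.

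Here we prove that polynomially growing couplings can protect a DTC for all times. To our knowledge this is the first such proof for a closed, disorder-free system with short-range interactions and polynomially bounded couplings, in one or in higher dimensions.

We start with a condition on the couplings and the theorem it implies, and then write down models that satisfy it. The proof has two parts. We show that heating needs a time of order $e^{MR^d}$, with $M$ as large as we like, to pass radius $R$. We then show that, for almost every coupling, a front this slow stops altogether. Comparing a leak with a level spacing is the idea behind the avalanche criterion [8], and it was used rigorously with random fields in Ref. [17]. Our second part instead rests on an inequality of level dynamics, which needs neither disorder nor assumptions on level statistics.

*Time-crystal construction*.—Place spins on the box $\{x\in\mathbb Z^d:|x|\le L\}$, with $|x|$ the maximum norm and free boundaries. Let $X_x,Z_x$ be Pauli matrices and $P=\prod_xX_x$. For a nearest-neighbour bond $b=\{x,y\}$ put $|b|=\max(|x|,|y|)$. The operator $n_b=(1-Z_xZ_y)/2$ detects a domain wall (DW) on $b$. We consider

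$$H(t)=\gamma Q+V(t),\qquad Q=\sum_bq_bn_b,\qquad V(t)=\sum_xV_x(t),\tag{1}$$

with $\gamma>0$. Each $V_x(t)$ acts within a fixed distance $r_0$ of $x$, and is dropped if it does not fit in the box. It is Hermitian for real $t$, is analytic with norm at most $v$ in a strip $|\mathrm{Im}\,t|<t_0$, and obeys $V_x(t+T)=PV_x(t)P$. We do not assume that $v$ is small.

Let $\mathcal U(t)$ be the propagator of $H(t)$, and take $U=P\,\mathcal U(T)$ as the one-period evolution. Then $U^n=P^n\mathcal U(nT)$, so

$$Z_x(nT)\equiv U^{-n}Z_xU^n=(-1)^n\,\mathcal U(nT)^\dagger Z_x\,\mathcal U(nT).\tag{2}$$

Two drives have this form. The first flips all spins once per period, as in Ref. [11], with a $T$-periodic perturbation that commutes with $P$.

The second needs neither pulses nor symmetry. Let $\mathcal R(t)=\exp(-i\pi t\sum_xX_x/2T)$ and take the $T$-periodic Hamiltonian $\gamma\mathcal RQ\mathcal R^\dagger+V_{\rm lab}(t)$, whose easy axis makes half a turn per period. Here $V_{\rm lab}$ is any bounded, finite-range, analytic, $T$-periodic perturbation. The co-rotating frame gives Eq. (1) with $V=\mathcal R^\dagger V_{\rm lab}\mathcal R-(\pi/2T)\sum_xX_x$, and the one-period evolution is $U$ up to a phase.

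We impose two conditions on the couplings.

**(Q1) Growth.** For some $\nu>d$ and $C<\infty$, $|b|^\nu\le q_b\le C|b|^C$.

**(Q2) Barriers.** There are integers $1\le R_1<R_2<\dots$ and a constant $0<c\le1$ such that the following holds for all large $k$, with $O_k=\{x:|x|\ge R_k\}$ and $\ell_k=R_{k+1}^d$. Take any configuration of $\mathbb Z^d$ with no DW inside $O_k$. Flip some spins, at least one of them in $O_k$, that all lie in a connected set of at most $c\ell_k$ sites. Then $|\Delta Q|\ge\ell_k^\nu$.

For a configuration $\sigma$ of $\mathbb Z^d$ with finitely many DWs, define the subharmonic amplitude

$$m_x^L(n)=(-1)^n\sigma_x\langle\sigma|Z_x(nT)|\sigma\rangle,\qquad m_x(n)=\lim_{L\to\infty}m_x^L(n).$$

The limit exists by the Lieb–Robinson bound [18], because in the interaction picture of $\gamma Q$ the generator is a sum of uniformly bounded finite-range terms.

**Theorem 1.** Assume (Q1) and (Q2), and fix $V$.

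(a) For almost every $\gamma>0$ and every such $\sigma$,
$$\lim_{|x|\to\infty}\ \inf_{n\ge0}m_x(n)=1 .$$

(b) Let $\sigma$ have no DWs and let $\eta>0$. The set of $\gamma\in[\gamma_0,\gamma_0+1]$ for which $m_x(n)\ge1-\eta$ for all $x$ and $n$ has measure tending to $1$ as $\gamma_0\to\infty$.

(c) Let $d=1$ and $R_k=2^k$. Given $\sigma$ and $\gamma_0,\eta,M>0$, there is an $R$ with the following property. For each $L$, and all $\gamma\in[\gamma_0,\gamma_0+1]$ outside a set of measure $\eta$, we have $m_x^L(n)\ge1-\eta$ whenever $R\le|x|\le L$ and $n\le e^{ML}$.

Part (a) covers every finite temperature. In the free-boundary Gibbs state $\rho$ of $Q$, Griffiths' inequality gives $\langle n_b\rangle\le e^{-\beta q_b}$. This is summable, so $\rho$ is a mixture of configurations with finitely many DWs. By dominated convergence, the correlation function $C_{xy}(nT)=\mathrm{Tr}\,\rho Z_x(nT)Z_y$ obeys

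$$\sup_{n,y}\big|(-1)^nC_{xy}(nT)-\langle Z_xZ_y\rangle_\rho\big|\to0\qquad(|x|\to\infty).$$

Thus all but finitely many spins oscillate forever with period $2T$ and nearly full amplitude.

*Model*.—For $d=1$ and $q_b=|b|^\alpha$, Eq. (1) contains the Hamiltonian of Ref. [11], up to the choice of origin and the signs of the couplings. The signs can be changed by conjugating with a product of $X_x$. The offset $J_0$, the transverse field and the $XX$ interaction are all part of $V$. So is a rotation error of any size, if it is spread over a pulse with an analytic profile, however narrow.

To obtain (Q2) we round the power law. Let $1<\nu<\alpha$, $R_k=2^k$ and $c\le1/8$, and put $w_k=\lfloor c\ell_k\rfloor$ and $\Delta_k=\lceil\ell_k^\nu\rceil$. Keep $q_b=|b|^\alpha$ except in the disjoint windows $R_k-w_k<|b|\le R_k+w_k$. There, round $|b|^\alpha$ up to the next integer satisfying

$$q_b\equiv\begin{cases}0,&|b|\le R_k,\\ \Delta_k,&|b|>R_k,\end{cases}\qquad \mathrm{mod}\ (w_k+1)\Delta_k .\tag{3}$$

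A flip of the kind described in (Q2) creates $j\ge1$ DWs beyond $R_k$. If it changes no other bond, then $\Delta Q\ge R_k^\alpha$, which exceeds $\ell_k^\nu$ for large $k$. Otherwise all the changed bonds lie in the window. Then $j\le w_k$ and $\Delta Q\equiv j\Delta_k$, so $|\Delta Q|\ge\Delta_k$. This proves (Q2).

The rounding affects a fraction $O(c)$ of the bonds and changes each by $O(|b|^{1+\nu})$. For $\alpha>2$ we can take $\nu<\alpha-1$, so that $q_b/|b|^\alpha\to1$. This includes the cubic potential of Ref. [11].

In any dimension one can use terraces. Take $\alpha>2d^2$, $d<\nu<\alpha/2d$ and $R_k=2^{2^k}$. Set $q_b=R_k^\alpha$ for $R_k<|b|\le R_{k+1}$, and $q_b=|b|^\alpha$ for $|b|\le R_1$. Then $|b|^{\alpha/2}\le q_b\le|b|^\alpha$. A DW beyond $R_k$ costs at least $R_k^\alpha$, while all the inner bonds together can return only $O(R_k^{d+\alpha/2})$. Since $\ell_k^\nu=R_k^{2d\nu}$, (Q2) holds.

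*Dressed frame*.—We now prove Theorem 1. Fix $\sigma$ and $\Gamma=[\gamma_0,\gamma_0+1]$ with $\gamma_0>0$. Constants $C$ below are independent of $L$, $t$, $k$, the perturbative order $p$, and $\gamma\in\Gamma$. They stay bounded as $\gamma_0\to\infty$.

Call an operator *located* in a connected set $I$ if it acts only on the spins in $I$ and commutes with $n_b$ for every bond not contained in $I$. Conjugation by $e^{isQ}$ preserves this property. Each $V_x$ is located in a set of at most $r=(2r_0+3)^d$ sites. The *depth* of $I$ is $u(I)=\max(1,\min_{x\in I}|x|)$, so that bonds in $I$ have $|b|\ge u(I)$.

**Lemma 1.** There is a constant $C_0=C_0(d,\nu,r,v,t_0)$ with the following property. If $\lambda\le1/4$ and $u_0\ge1$ satisfy $C_0u_0^{1-\nu}\le\lambda\gamma_0$, then there is a $2T$-periodic unitary $W(t)$ such that

$$\tilde H\equiv W^\dagger HW-iW^\dagger\dot W=\gamma Q+K_1+B,\qquad B=\sum_{p\ge2}\gamma^{1-p}K_p,\qquad K_p=\sum_IK_{p,I}(t).$$

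(i) $K_{p,I}$ is Hermitian, independent of $\gamma$, and located in $I$ with $|I|\le pr$. Its matrix elements vanish unless $|\Delta Q|<g_{p,I}\equiv\max(p,u(I),u_0)^\nu$.

(ii) $\gamma^{1-p}\sum_I\|K_{p,I}\|\le C\lambda^{p-2}/\gamma$ for $p\ge2$.

(iii) $\|W-1\|\le C/\gamma$. If $O$ acts only on sites with $|x|\ge R$, then $\|[W,O]\|+\|[B,O]\|\le\epsilon_R\|O\|$, where $\epsilon_R\to0$ as $R\to\infty$, uniformly in $L$, $t$ and $\gamma$.

*Proof.* We use a Lie transform [19] with local norms in the spirit of Ref. [3]. A collection of order $p$ is a family $F_I(t)$, analytic in the strip and located in connected sets with $|I|\le pr$. For fixed $u\ge1$ define

$$\|F\|=\max_x\sum_{I\ni x,\ u(I)\ge u}\ \sup_t\,\omega(t)^{p-1}\|F_I(t)\|,\qquad\omega(t)=1-|\mathrm{Im}\,t|/t_0 .$$

Give $[F,F']$ order $p+p'$, assigning each term to the union of its two overlapping sets. Give $\dot F$ order $p+1$. Then

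$$\|[F,F']\|\le2r(p+p')\|F\|\|F'\|,\qquad\|\dot F\|\le(ep/t_0)\|F\|.\tag{4}$$

The first bound follows by counting overlaps, since a union has depth at least $u$ only if both sets do. The second is Cauchy's estimate on a disc of radius $t_0\omega(t)/p$.

Fix a real even Schwartz function $f$ with $\int f=1$ whose Fourier transform vanishes outside $(-1,1)$. Let $\chi(s)=\Theta(s)-\int_{-\infty}^sf$, with $\Theta$ the unit step. For an operator $G$ and $g>0$, write $G(s)=e^{isQ/g}Ge^{-isQ/g}$ and set

$$G^<=\int f(s)G(s)\,ds,\qquad S=\frac ig\int\chi(s)G(s)\,ds.\tag{5}$$

Integration by parts gives $G+[Q,S]=G^<$. Also $\|G^<\|\le C\|G\|$ and $\|S\|\le C\|G\|/g$, and $G^<$ only connects states with $|\Delta Q|<g$.

Put $z=1/\gamma$. Define $W$ by $\partial_zW=W\sum_{p\ge1}z^{p-1}S_p$, with $W=1$ at $z=0$, and expand

$$W^{-1}(Q+zV-iz\partial_t)W=Q-iz\partial_t+\sum_{p\ge1}z^pK_p,$$
$$W^{-1}(V-i\partial_t)W=-i\partial_t+\sum_{p\ge1}z^{p-1}Y_p .$$

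Differentiating in $z$ and comparing powers gives $pK_p=G_p+[Q,S_p]$. Here $G_1=Y_1=V$, and for $p\ge2$

$$(p-1)Y_p=-i\dot S_{p-1}+\sum_{a<p}[Y_{p-a},S_a],\qquad G_p=Y_p-i\dot S_{p-1}+\sum_{a<p}[K_{p-a},S_a].$$

Define $S_{p,I}$ by applying Eq. (5) to $G_{p,I}$ with $g=g_{p,I}$. Then $K_{p,I}=G^<_{p,I}/p$. By induction all terms are $2T$-periodic, $S_{p,I}$ is anti-Hermitian, and (i) holds.

For the bounds, let

$$y_p=\|Y_p\|+\|G_p\|/p,\qquad\bar u=\max(u,u_0),\qquad\xi_p=\min(p,\bar u)/\bar u^\nu .$$

We have $\|K_p\|\le Cy_p$. For $a\le p$ we also have $\|S_a\|\le Cy_a\,a/\max(a,\bar u)^\nu\le C\xi_py_a$. The factors of $p$ in Eq. (4) cancel against those in the recursion, leaving

$$y_p\le C\xi_p\Big(y_{p-1}+\sum_{a<p}y_ay_{p-a}\Big).$$

Since $\xi_p$ is nondecreasing, comparison with the Catalan recursion gives $y_p\le C(C\xi_p)^{p-1}$.

Now assign each $I$ to one of its sites $x$ nearest the origin, and take $u=\max(1,|x|)$. Bound one factor $\xi_p$ by $pu^{-\nu}$ and the others by $u_0^{1-\nu}$. For a suitable $C_0$, the terms assigned to $x$ have total norm at most

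$$Cu^{-\nu}(C_0u_0^{1-\nu})^{p-2}\ \text{ in }K_p\ (p\ge2),\qquad Cu^{-\nu}(C_0u_0^{1-\nu})^{p-1}\ \text{ in }S_p .$$

Because $\nu>d$, the sum over $x$ converges. The series defining $W$ therefore converges and is analytic for $|z|<2/\gamma_0$ and $\omega(t)>1/2$, which justifies the expansions. This gives (ii) and the bound on $W-1$. Finally, a term that reaches $|x|\ge R$ is either assigned to a site with $|x|\ge R/2$ or has $pr\ge R/2$. Both contributions vanish as $R\to\infty$, which gives (iii). ∎

Since $K_1$ does not depend on $\gamma$, we have $\partial_\gamma\tilde H=Q+\partial_\gamma B$. By (ii), $\partial_\gamma B$ and $\partial_\gamma^2B$ have norm at most $C/\gamma^2$, uniformly in $L$.

*Localization*.—Let $\Pi_k$ project on the configurations that agree with $\sigma$ on $O_k$. These projections increase with $k$ and have rank $D_k\le2^{(2R_k)^d}$. Let $k_L$ be the largest $k$ with $2\ell_k\le L$.

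Fix $M\ge3(2^d+2)$, put $\lambda=e^{-Mr/c}$, and choose $u_0$ as in Lemma 1. Choose $k_0$ so that, for $k\ge k_0$, (Q2) holds, $\sigma$ has no DW inside $O_k$, $\ell_k\ge u_0$ and $c\ell_k\ge r$.

**Lemma 2.** For $k_0\le k\le k_L$,

$$\|[\tilde H(t),\Pi_k]\|\le\delta_k\equiv C\gamma_0^{-1}e^{-M\ell_k}.\tag{6}$$

*Proof.* By (ii), the terms with $pr>c\ell_k$ have total norm at most $\delta_k$. We show that all other terms commute with $\Pi_k$. Suppose that one of them, $K_{p,I}$, connects a configuration in the range of $\Pi_k$ to one outside it. It then flips spins in $I$, at least one of them in $O_k$.

If $u(I)\le\ell_k$, then $I$ does not reach the boundary of the box, and (Q2) gives $|\Delta Q|\ge\ell_k^\nu\ge g_{p,I}$. If $u(I)>\ell_k$, then $I\subset O_k$. The flip creates a DW in $I$ and removes none, so (Q1) gives $\Delta Q\ge u(I)^\nu=g_{p,I}$. Both cases contradict (i). ∎

For part (b) we add one more projection. When $\gamma_0$ is large we may take $u_0=1$. If $\sigma$ has no DWs, the second case of the proof shows that $K_1$ commutes with $\Pi_*=|\sigma\rangle\langle\sigma|$. We then place $\Pi_*$ before $\Pi_{k_0}$ in the sequence, with $D_*=R_*=1$ and $\delta_*=C/\gamma_0$.

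*Level dynamics*.—Lemma 2 still allows heating to cross every barrier eventually. To exclude this, we show that the time average of $\partial_\gamma\tilde H$ converges quickly for most $\gamma$. The proof uses the Pechukas–Yukawa equations of level motion [20].

**Lemma 3.** Let $\mathsf U(\gamma)$ be a $D\times D$ unitary, real-analytic near $\Gamma$, and let $A=i\mathsf U^\dagger\partial_\gamma\mathsf U$. Suppose that $\|A\|\le a$ and $\|\partial_\gamma A\|\le a^2$, with $a\ge1$. Put $A^{(N)}=N^{-1}\sum_{n=0}^{N-1}\mathsf U^{-n}A\mathsf U^n$ and $\bar A=\lim_NA^{(N)}$. Then, with an absolute constant $C$,

$$\int_\Gamma\|A^{(N)}-\bar A\|^2\,d\gamma\le CD^2a^2/N .$$

*Proof.* By Rellich's theorem [21], applied locally to a Cayley transform, the eigenvalues $e^{-i\varphi_\mu}$ and an orthonormal eigenbasis can be chosen analytic in $\gamma$. Write $\varphi_{\mu\kappa}=\varphi_\mu-\varphi_\kappa$, and let $\sum'$ run over pairs whose eigenvalues are not identically equal. Such pairs cross only finitely often. Away from crossings, differentiating the eigenvalue equation gives

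$$\varphi_\mu'=A_{\mu\mu},\qquad\varphi_\mu''=(\partial_\gamma A)_{\mu\mu}+{\sum_\kappa}'|A_{\mu\kappa}|^2\cot(\varphi_{\mu\kappa}/2).$$

Let $s$ be the odd $2\pi$-periodic sawtooth with $s(0)=0$ and $s(\varphi)=\frac12-\frac\varphi{2\pi}$ on $(0,2\pi)$. Define

$$F_\mu=\sum_\kappa s(\varphi_{\mu\kappa}),\qquad\Phi=\sum_\mu F_\mu\varphi'_\mu=\frac12\sum_{\mu,\kappa}s(\varphi_{\mu\kappa})\varphi'_{\mu\kappa}.$$

Then $|F_\mu|\le D/2$ and $|\Phi|\le D^2a/2$. At a crossing, $s(\varphi_{\mu\kappa})\varphi'_{\mu\kappa}$ jumps by $|\varphi'_{\mu\kappa}|$, so $\Phi$ can only jump upwards. Between crossings,

$$\Phi'=-\frac1{4\pi}\sum_{\mu,\kappa}(\varphi'_{\mu\kappa})^2+\sum_\mu F_\mu(\partial_\gamma A)_{\mu\mu}+\frac12{\sum_{\mu,\kappa}}'(F_\mu-F_\kappa)|A_{\mu\kappa}|^2\cot\frac{\varphi_{\mu\kappa}}2 .$$

The first two terms are at most $CD^2a^2$ in modulus. For the third, order each pair so that $\varphi_{\mu\kappa}\equiv\varphi\in(0,\pi]$ modulo $2\pi$. Each of the $D$ levels contributes at least $-\varphi/2\pi$ to $F_\mu-F_\kappa$, and the levels $\mu$ and $\kappa$ each contribute a further $1/2$. Since $\varphi\cot(\varphi/2)\le2$,

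$$(F_\mu-F_\kappa)\cot(\varphi_{\mu\kappa}/2)\ge|\cot(\varphi_{\mu\kappa}/2)|-D/\pi .$$

Integrating $\Phi'$ over $\Gamma$ and using $\sum|A_{\mu\kappa}|^2\le Da^2$ gives

$$\int_\Gamma{\sum_{\mu,\kappa}}'|A_{\mu\kappa}|^2\,|\cot(\varphi_{\mu\kappa}/2)|\,d\gamma\le CD^2a^2.\tag{7}$$

The nonzero entries of $A^{(N)}-\bar A$ are $A_{\mu\kappa}N^{-1}\sum_ne^{in\varphi_{\mu\kappa}}$ for these same pairs. Moreover,

$$\Big|\frac1N\sum_{n=0}^{N-1}e^{in\varphi}\Big|^2\le\frac1{N|\sin(\varphi/2)|}\le\frac{1+|\cot(\varphi/2)|}N .$$

Equation (7) therefore gives the claim for the Hilbert–Schmidt norm, and hence for the operator norm. ∎

*Absence of heating*.—Let $\tilde{\mathcal U}(t)$ be the propagator of $\tilde H$. Let $\mathcal U_k(t)$ be the propagator of $\Pi_k\tilde H\Pi_k$ on the range of $\Pi_k$. Duhamel's formula and Eq. (6) give

$$\|(\mathcal U_{k+1}(t)-\mathcal U_k(t))\Pi_k\|\le t\delta_k,\qquad\|(\tilde{\mathcal U}(t)-\mathcal U_k(t))\Pi_k\|\le t\delta_k.\tag{8}$$

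Put $\tau=2T$ and apply Lemma 3 to $\mathcal U_k(\tau)$. The operator $A$ becomes

$$A_k=\int_0^\tau\mathcal U_k(t)^\dagger(Q+\partial_\gamma B)\,\mathcal U_k(t)\,dt,$$

and by (Q1) we may take $a=a_k=CR_k^C$. The average $A_k^{(N)}$ is $1/N$ times the same integral over $[0,N\tau]$. Equation (8) then gives

$$\|\Pi_kA^{(N)}_{k+1}\Pi_k-A^{(N)}_k\|\le Ca_{k+1}N\delta_k .$$

Define $\zeta_k(\gamma)=\|\Pi_k\bar A_{k+1}\Pi_k-\bar A_k\|$. Using Lemma 3 for both $k$ and $k+1$, with $N=\lceil\delta_k^{-2/3}\rceil$, we find

$$\|\zeta_k\|_{L^2(\Gamma)}\le Ca_{k+1}\big(D_{k+1}N^{-1/2}+N\delta_k\big)\le Ca_{k+1}D_{k+1}\delta_k^{1/3}.$$

Now $D_{k+1}\le2^{2^d\ell_k}$ and $a_{k+1}\le Ce^{\ell_k}$. By the choice of $M$, the right side is at most $C\gamma_0^{-1/3}e^{-\ell_k}$. The extra step from $\Pi_*$, when present, contributes at most $C\gamma_0^{-1/3}$. Hence $\zeta=\sum_{k<k_L}\zeta_k$ satisfies

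$$\|\zeta\|_{L^2(\Gamma)}\le C\gamma_0^{-1/3}\quad\text{uniformly in }L.\tag{9}$$

Take $\psi$ in the range of some $\Pi_{k_1}$, with $\|\psi\|\le1$. Telescoping gives $\langle\psi|\bar A_{k_L}|\psi\rangle\le\|A_{k_1}\|+\zeta$. Decompose $\psi=\sum_\mu\psi_\mu$ into the eigenspaces of $\mathcal U_{k_L}(\tau)$, and write $\psi_\mu(t)=\mathcal U_{k_L}(t)\psi_\mu$. The last inequality implies

$$\sum_\mu\frac1\tau\int_0^\tau\langle\psi_\mu(t)|Q|\psi_\mu(t)\rangle\,dt\le E\equiv\frac{\|A_{k_1}\|+\zeta}\tau+\frac C{\gamma_0^2}.\tag{10}$$

Thus the infinite-time average of the energy in the truncated dynamics is controlled independently of the system size.

*Correlation function*.—We next turn Eq. (10) into a bound valid at every time. The argument is a finite-dimensional version of the link between point spectrum and bounded orbits [22].

A configuration in the range of $\Pi_{k_L}$ but not of $\Pi_l$ has a DW on a bond with $|b|\ge R_l$. So $1-\Pi_l\le Q/R_l^\nu$ on that range. Also $\|[\mathcal U_{k_L}(t),\Pi_l]\|\le t\delta_l$. Equation (10) therefore gives

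$$\sum_\mu\|(1-\Pi_l)\psi_\mu\|^2\le e_l\equiv2E/R_l^\nu+2\tau^2\delta_l^2 .$$

Fix $w>0$, and call $\psi_\mu$ heavy if $\|\psi_\mu\|^2>w$. There are at most $1/w$ heavy components. The other components are mutually orthogonal, so by Bessel's inequality their projections on $\Pi_l$ have total weight at most $wD_l$. Their full weight is then at most $wD_l+e_l$. Applying Cauchy–Schwarz to the heavy components, we obtain, for any $l,l'\le k_L$ in the sequence and all $t\ge0$,

$$\|(1-\Pi_{l'})\,\mathcal U_{k_L}(t)\psi\|\le\sqrt{wD_l+e_l}+\sqrt{e_{l'}/w}+\tau\delta_{l'}.\tag{11}$$

The last term accounts for times that are not multiples of $\tau$.

We return to the original frame through $\mathcal U(t)=W(t)\,\tilde{\mathcal U}(t)W(0)^\dagger$. Given $\eta>0$, choose $k_1$ with $\epsilon_{R_{k_1}}\le\eta$. By (iii), the vector $\psi=\Pi_{k_1}W(0)^\dagger|\sigma\rangle$ is within $\eta$ of $W(0)^\dagger|\sigma\rangle$.

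By Eq. (9) and Chebyshev's inequality, there is a set $\Gamma_L\subset\Gamma$ of measure at least $1-\eta$ on which $E$ is bounded independently of $L$. Choose $l$, then $w$, then $l'$, so that the right side of Eq. (11) is at most $\eta$ and $\epsilon_{R_{l'}}\le\eta$. These choices depend neither on $L$ nor on $\gamma\in\Gamma_L$. For large $L$, Eqs. (8) and (11) together with (iii) give

$$\|(1-\Pi_{l'})\,\mathcal U(t)|\sigma\rangle\|\le3\eta+t\delta_{k_L}.$$

On the range of $\Pi_{l'}$ we have $Z_x=\sigma_x$ for $|x|\ge R_{l'}$. By Eq. (2),

$$m_x^L(n)\ge1-2(3\eta+nT\delta_{k_L})^2\qquad(|x|\ge R_{l'},\ \gamma\in\Gamma_L).\tag{12}$$

For part (a), note that the $\gamma$ belonging to infinitely many $\Gamma_L$ form a set of measure at least $1-\eta$. For each of them, let $L\to\infty$ along that subsequence at fixed $n$. Since $\delta_{k_L}\to0$, we get $m_x(n)\ge1-18\eta^2$ for all $n$ and all $|x|\ge R_{l'}$. Taking $\eta=2^{-j}$, the Borel–Cantelli lemma gives (a) for almost every $\gamma\in\Gamma$. There are countably many $\sigma$, and countably many intervals $\Gamma$ cover $(0,\infty)$, so (a) follows.

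For part (b), take $\psi=|\sigma\rangle$ and $k_1=l=l'=*$. Since $Q|\sigma\rangle=0$, we have $\|A_*\|\le C/\gamma_0^2$. By Eq. (9), $\zeta\le C\gamma_0^{-1/6}$ outside a set of measure $\gamma_0^{-1/3}$, so there $e_*\le C\gamma_0^{-1/6}$. With $w=\gamma_0^{-1/12}$, the right side of Eq. (11) tends to zero as $\gamma_0\to\infty$, and so does $\|W-1\|$. The argument just given now applies to every site.

For part (c), note that $\ell_{k_L}>L/4$ and that $M$ in Eq. (6) was arbitrarily large. Replacing $M$ there by $8M$ gives $nT\delta_{k_L}\le Ce^{-ML}$ for $n\le e^{ML}$. Equation (12) then gives (c), after decreasing $\eta$ and taking $R$ large. This completes the proof of Theorem 1. ∎

*Infinite temperature*.—When the couplings are commensurate with the drive, Lemma 1 also gives a result for all initial states, without rounding. It makes exact the parity mechanism behind prethermal edge modes [23].

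**Theorem 2.** Let $d=1$ and let $\alpha\ge3$ be an integer. Set $q_b=2|b|^\alpha+1$ to the right of the origin and $q_b=2|b|^\alpha$ to the left. Let $V_x=h_x(t)X_x+v_x(t)X_xX_{x+1}$, with real, $T$-periodic coefficients that are analytic and uniformly bounded in a strip. If $2\gamma T/\pi$ is an odd integer, then

$$\limsup_{L\to\infty}\|Z_0(nT)-(-1)^nZ_0\|\le C/\gamma\quad\text{for all }n .$$

*Proof.* The left side is at most $2$, so we may assume that $\gamma$ is large. Use Lemma 1 with $\nu=2$ and $u_0=1$.

Each term of $V$ changes the DW number on two bonds, or on one bond at an end of the chain. If these bonds lie on the same side of the origin, then $|\Delta Q|\ge u(I)^2$, because $2(j+1)^\alpha-2j^\alpha\ge j^2$. If they lie on opposite sides, then $\Delta Q$ is odd and $u(I)=1$. In either case Eq. (5) gives $K_1=0$.

Thus $\tilde H=\gamma Q+B$ with $\|B\|\le C/\gamma$, and in operator norm

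$$U^2=e^{-2i\gamma TQ}+O(1/\gamma)=(-1)^Q+O(1/\gamma)=Z_0Z_L+O(1/\gamma).$$

Since $U^2$ commutes with $U$, it follows that $\|Z_0(nT)Z_L(nT)-Z_0Z_L\|\le C/\gamma$ for all $n$ and $L$. By (iii), $\|Z_L(nT)-(-1)^nZ_L\|\le(2+nT)\epsilon_L$, which vanishes as $L\to\infty$. ∎

In particular $(-1)^nC_{00}(nT)\ge1-C/\gamma$ for all $n$, in every state. For $\alpha=3$, the right half of this chain has the cubic profile simulated in Ref. [11], up to overall scale.

*Conclusions*.—We have proved that polynomially growing, non-random Ising couplings support a DTC of infinite lifetime in every dimension and at every finite temperature. For almost every overall coupling, the order survives an analytic finite-range perturbation of any strength. With the rotating-axis drive, the perturbation need not respect any symmetry. In finite chains the outer spins outlive any prescribed exponential in $L$, compared with the estimate $O(2^L)$ of Ref. [11].

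These results do not establish every claim of Ref. [11]. Theorem 1 needs barriers and finite energy, and it bounds the fluctuations at a fixed site without showing that they decay. Theorem 2 needs tuned couplings and concerns a single spin. Neither covers an instantaneous faulty kick, which creates DWs at nonzero density and has to be replaced by a pulse of finite duration. Whether a pure power law at generic coupling, and the linear potential in particular, gives an infinite lifetime remains open.
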